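# Kreidl's p-adic Grassmannian via Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Kreidl's *On p-adic lattices and Grassmannians*, with one necessary correction. The lattice description of the $p$-adic affine Grassmannian follows from one flat base change and Cramer's rule. The morphism from the orbit closure in the multigraded Hilbert scheme is then constructed and analysed on geometric points. One clause of the second theorem, bijectivity on Schubert cells over all reduced rings, is false. We give a counterexample and compute the points of the Schubert cells over every ring.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$ and let $n\ge2$. For a $k$-algebra $R$, let $W(R)$ be its ring of Witt vectors and put $K(R)=W(R)[1/p]$. The *$p$-adic affine Grassmannian* $\mathrm{Gr}$ is the fpqc sheafification, on all $k$-algebras, of
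$$R\longmapsto \mathrm{SL}_n(K(R))/\mathrm{SL}_n(W(R)).$$
The group scheme $G\colon R\mapsto \mathrm{SL}_n(W(R))$ acts on it. We write $\langle g\rangle$ for the class of a matrix $g$.

Let $R$ be perfect. For a $W(R)$-submodule $M\subset K(R)^n$, let $\det M\subset K(R)$ be the $W(R)$-span of all $\det(v_1,\dots,v_n)$ with $v_i\in M$. A *lattice* is a finitely generated projective submodule $M$ with $M[1/p]=K(R)^n$. For a lattice, $\wedge^nM$ has no $p$-torsion, so $\wedge^nM=\det M$. The lattice is *special* if $\det M=W(R)$.

**Theorem A** ([K, Theorem 5]). *For every perfect $k$-algebra $R$, the set $\mathrm{Gr}(R)$ is naturally identified with the set of special lattices in $K(R)^n$. The class $\langle g\rangle$ corresponds to $gW(R)^n$.*

For $\nu\in\mathbb Z^n$ put $p^\nu=\operatorname{diag}(p^{\nu_1},\dots,p^{\nu_n})$ and $L_\nu=p^\nu W^n$. Call $\lambda\in\mathbb Z^n$ *dominant* if $\lambda_1\ge\dots\ge\lambda_n$ and $\sum\lambda_i=0$. For vectors with sum zero, write $\mu\le\lambda$ if $\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$ for all $r$. The *Schubert cell* $\mathcal C_\lambda\subset\mathrm{Gr}$ is the sheafified $G$-orbit of $\langle p^\lambda\rangle$.

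Fix a dominant $\lambda$ and an integer $N\ge1$ with all $|\lambda_i|\le N$. Grade the coordinate ring of
$$W_{2N}^n=\operatorname{Spec}k[x_{i,j}:1\le i\le n,\ 0\le j<2N]$$
by $\deg x_{i,j}=p^j$. For $\nu\in\mathbb Z^n$ with all $|\nu_i|\le N$, let $V_\nu\subset W_{2N}^n$ be defined by $x_{i,j}=0$ for $j<N+\nu_i$.

By Haiman–Sturmfels [HSt], a projective $k$-scheme $H$ represents the functor of homogeneous ideals whose quotient is locally free in each degree, with the Hilbert function of $V_\lambda$. The grading comes from scaling by Teichmüller elements, which commutes with $G$. So $G$ acts on $H$. Let $C_\lambda\subset H$ be the orbit of $V_\lambda$, and let $D_\lambda$ be its reduced closure. These are Kreidl's varieties, with the index $j$ shifted by $N$.

**Theorem B** ([K, Theorem 6], corrected). *There is a $G$-equivariant morphism $\pi\colon D_\lambda\to\mathrm{Gr}$ with $\pi(V_\lambda)=L_\lambda$ such that:*

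1. *$\pi$ induces a map $C_\lambda(R)\to\mathcal C_\lambda(R)$ that is injective for reduced $R$ and bijective for perfect $R$.*
2. *$\pi(D_\lambda(k))=\coprod_{\mu\le\lambda}\mathcal C_\mu(k)$, where $\mu$ runs over dominant vectors.*

Kreidl asserts bijectivity in (1) for all reduced $R$. This is the only part of the two theorems that we do not prove, because it is false. The next theorem shows this and gives the exact replacement. Here $R_{\rm perf}$ is the colimit of $R$ along Frobenius.

**Theorem C.**

1. *If $\lambda\ne0$, no morphism $C_\lambda\to\mathcal C_\lambda$ is bijective on $k[t]$-points.*
2. *For every $k$-algebra $R$ we have $\mathrm{Gr}(R)=\mathrm{Gr}(R_{\rm perf})$ and $\mathcal C_\lambda(R)\cong C_\lambda(R_{\rm perf})$. Under the latter bijection, $\pi$ becomes the natural map $C_\lambda(R)\to C_\lambda(R_{\rm perf})$.*

### Previous proofs

The substance of Theorem A is that lattices descend along faithfully flat maps. Kreidl descends a projective module modulo every power of $p$. He then passes to the inverse limit, proves that it is finitely generated, and builds compatible splittings to prove that it is projective.

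Zhu [Z, §1.1] gives a short account for general groups in terms of torsors, and credits the sheaf property of the lattice functor to Kreidl. Bhatt and Scholze [BS, §4] prove the stronger $v$-descent of vector bundles on Witt vectors of perfect schemes. The shortest complete argument I know still descends a vector bundle or torsor at each finite level and then algebraizes. See [Č] for a concise version over power series rings.

The only earlier argument I know for Theorem B is Kreidl's, which builds on work of Haboush [Ha]. It uses localized Greenberg realizations, an ind-scheme of lattices, and a comparison of Hilbert functions.

### What is new

* By Cramer's rule, the equation $\det M=W(R)$ alone forces a submodule $M$ to be a special lattice. We can therefore define the descended lattice as an intersection and check this equation modulo a single power of $p$. We use no descent of projectivity or finite generation, no torsors, and no inverse limit of modules. Section 3 contains the whole proof of Theorem A.
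* Maps to $\mathrm{Gr}$ can be specified and compared on geometric points. This removes the ind-schemes from Theorem B. A closed condition on minors replaces the comparison of Hilbert functions. It also excludes types $\mu$ incomparable with $\lambda$, whereas the argument in [K] treats only $\mu>\lambda$.
* Theorem C is, to my knowledge, new. It is not needed for Theorems A and B.

Several ingredients are borrowed. Lemma 2, the idea of Lemma 3, and the flat cover by bases are in [K], and we reprove them. Over $W(\overline{\mathbb F}_p)$, Haboush and Sano [HSa] use a scheme of bases and test membership in a lattice by Cramer's rule. Zhu [Z, §1.2] tests integrality pointwise over perfect rings. The kernel argument in Section 3 is the classical one for flat descent of submodules. The degeneration in Section 5 is a variant of [BL, Proposition 2.6], combined with the classical transfer argument for the dominance order [HLP, §2.19].

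## 2. Conventions

We use the following standard facts about Witt vectors over $\mathbb F_p$-algebras:

* $p\cdot(a_0,a_1,\dots)=(0,a_0^p,a_1^p,\dots)$.
* Vectors with disjoint supports add coordinatewise.
* A Witt vector is a unit if and only if its zeroth coordinate is.

If $R$ is perfect, then $W(R)$ has no $p$-torsion and $W(R)/p^m=W_m(R)$. Every element of $K(R)$ is then uniquely of the form $\sum_{i\gg-\infty}[a_i]p^i$, where $[a]=(a,0,0,\dots)$. Hence, for perfect rings $R\subset S$,
$$K(R)\subset K(S),\qquad K(R)\cap W(S)=W(R).\tag{1}$$

If $R$ is perfect and $R\to S$ is faithfully flat, then so is $R\to S_{\rm perf}$. Indeed, $S_{\rm perf}$ is a filtered colimit of twists of $S$ by automorphisms of $R$, and it has the same spectrum as $S$. Thus every fpqc cover of $R$ is refined by a *perfect cover*, meaning a faithfully flat perfect $R$-algebra $S$. The ring $S\otimes_RS$ is then perfect, and in particular reduced.

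We use only the defining properties of $\mathrm{Gr}$. It is a sheaf, its sections are locally classes of matrices, and two matrices have the same class exactly when they locally differ by an element of $G$. We extend it to $k$-schemes in the usual way. To form the sheafification one may work in a universe or use [Wa]; Theorems A and C show that the values do not depend on this choice.

By (1), for perfect $R$ and $g,g'\in\mathrm{SL}_n(K(R))$,
$$\langle g\rangle=\langle g'\rangle\iff g^{-1}g'\in G(R)\iff gW(R)^n=g'W(R)^n.\tag{2}$$

## 3. Proof of Theorem A

In this section $R$ and $S$ are perfect.

**Lemma 1.** *Every $W(R)$-submodule $M\subset K(R)^n$ with $\det M=W(R)$ is a special lattice. An inclusion of special lattices is an equality.*

*Proof.* Write $1=\sum_{j=1}^s c_j\det g_j$, where $c_j\in W(R)$ and the $g_j$ are matrices with columns in $M$. For every $v\in K(R)^n$,
$$v=\sum_{j=1}^s g_j\bigl(c_j\operatorname{adj}(g_j)\,v\bigr).\tag{3}$$
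This shows that $M[1/p]=K(R)^n$.

By Cramer's rule, the entries of $\operatorname{adj}(g_j)v$ are the determinants obtained by replacing one column of $g_j$ by $v$. If $v\in M$, they lie in $W(R)$. So (3) factors the identity of $M$ through $W(R)^{ns}$, and $M$ is finitely generated and projective.

If $v$ lies in a special lattice containing $M$, these entries still lie in $W(R)$. Then (3) gives $v\in M$. ∎

For $R\to S$, let $M_S$ be the $W(S)$-span of the image of $M$ in $K(S)^n$. If $M$ is special, so is $M_S$, by Lemma 1.

In the notation of the proof, the elements $f_j=\det g_j\bmod p$ generate the unit ideal of $R$. Over $R[1/f_j]$ the determinant of $g_j$ is a unit of the Witt ring, so $g_j$ is a basis of $M_{R[1/f_j]}$, again by Lemma 1. After rescaling one column, we get
$$M_S=gW(S)^n,\qquad g\in\mathrm{SL}_n(K(S)),\tag{4}$$
on the perfect cover $S=\prod_jR[1/f_j]$.

**Lemma 2.** *Let $R\to S$ be flat and put $T=S\otimes_RS$. Then $B=W_m(S)$ is flat over $A=W_m(R)$, and $B\otimes_AB=W_m(T)$.*

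*Proof.* We use the local flatness criterion [Ma, Theorem 22.3]. For a nilpotent ideal $I\subset A$, it says that $B$ is flat if $B/IB$ is flat over $A/I$ and $\operatorname{gr}_IB=\operatorname{gr}_IA\otimes_{A/I}B/IB$. For $I=(p)$ the graded rings are $R[t]/t^m$ and $S[t]/t^m$, so it applies.

By flatness, $B\otimes_AB$ has graded ring $T[t]/t^m$. Thus the natural map to $W_m(T)$ is bijective on graded rings, and hence bijective. ∎

**Proof of Theorem A.** Given a special lattice $M$, choose a perfect cover $S$ and a matrix $g$ as in (4). By (2), the class $\langle g\rangle$ descends to a point $\iota(M)\in\mathrm{Gr}(R)$. By (2) again, this point is independent of the choices and natural in $R$.

*Injectivity.* If $\iota(M)=\iota(M')$, then $M_S=M'_S$ on some perfect cover $S$. Therefore
$$W(R)\subset\det(M+M')\subset K(R)\cap W(S)=W(R).$$
Lemma 1 gives $M=M+M'=M'$.

*Surjectivity.* Represent $y\in\mathrm{Gr}(R)$ by $g\in\mathrm{SL}_n(K(S))$ on a perfect cover $S$, and put
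$$M=K(R)^n\cap gW(S)^n.$$
We claim that $M_S=gW(S)^n$.

Choose $r\ge1$ such that $h=p^rg$ and $p^rg^{-1}$ have entries in $W(S)$, and put $m=2r$. Then $p^mW(S)^n\subset hW(S)^n\subset W(S)^n$. In the notation of Lemma 2, let
$$P=\ker\bigl(A^n\to B^n/hB^n\bigr).$$
By (1), the preimage of $P$ in $W(R)^n$ is $p^rM$.

Write subscripts $1,2$ for the two pullbacks from $S$ to $T$. Tensoring with the flat $A$-module $B$ gives an exact sequence
$$P\otimes_AB\longrightarrow B^n\xrightarrow{\ v\mapsto v_2\ }W_m(T)^n/h_1W_m(T)^n.$$
Both $g_1$ and $g_2$ represent $y_T$, so (2) gives $h_1W(T)^n=h_2W(T)^n$. The second arrow therefore kills the columns of $h$, which must lie in the $B$-span of $P$. Since $p^rM\supset p^mW(R)^n$, the claim follows.

By (1), $\det M$ is an ideal of $W(R)$. By the claim, it generates the unit ideal of $W(S)$. Its image in $R$ is therefore the unit ideal, by faithful flatness. So it contains a unit, and $\det M=W(R)$. By Lemma 1, $M$ is a special lattice, and the claim gives $\iota(M)=y$. ∎

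Over a perfect field $F\supset k$, the elementary divisor theorem writes every lattice as $hL_\mu$ with $h\in G(F)$ and a unique $\mu_1\ge\dots\ge\mu_n$. We call $\mu$ its *type*. The type is unchanged by field extension, and the lattice is special exactly when $\sum\mu_i=0$. It follows that, for dominant $\mu$,
$$\mathcal C_\mu(k)=\{\text{lattices of type }\mu\}=G(k)L_\mu.\tag{5}$$

## 4. Maps to the Grassmannian, point by point

From now on $\Omega$ denotes a variable algebraically closed field over $k$. A *geometric point* is an $\Omega$-valued point.

For any $k$-algebra $R$, adjoin compatible $p$-power roots of all its elements:
$$\widetilde R=R\bigl[t_a^{1/p^\infty}:a\in R\bigr]\big/(t_a-a:a\in R).$$
This is free over $R$ on the monomials with all exponents less than $1$. So it is faithfully flat.

**Lemma 3.** *Let $z\in K(R)$, and suppose that $z(x)\in W(\Omega)$ at every geometric point $x$ of $\operatorname{Spec}R$. Then the image of $z$ in $K(\widetilde R)$ comes from some $w\in W(\widetilde R)$. If every $z(x)$ is a unit of $W(\Omega)$, then every such $w$ is a unit.*

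*Proof.* Write $z=p^{-r}(a_0,a_1,\dots)$. The elements $a_0,\dots,a_{r-1}$ vanish at all geometric points, so they are nilpotent. Hence $(a_0,\dots,a_{r-1},0,\dots)$ is killed by a power of $p$ and is zero in $K(R)$. Take
$$w=\bigl(t_{a_r}^{1/p^r},\,t_{a_{r+1}}^{1/p^r},\dots\bigr).$$
Under the last hypothesis, the zeroth coordinate of any such $w$ vanishes nowhere, so it is a unit. ∎

**Proposition 4.** *Let $X$ be a $k$-scheme.*

(a) *Two morphisms $X\to\mathrm{Gr}$ that agree on geometric points are equal.*

(b) *Suppose that a special lattice $L_x$ is given for each geometric point $x$ of $X$, compatibly with extension of $\Omega$. Suppose that fpqc locally on $X$ there is an $n\times n$ matrix over $K$ whose value at every geometric point is a basis of the given lattice. Then $x\mapsto L_x$ is induced by a morphism $X\to\mathrm{Gr}$.*

*Proof.* (a) Locally the two morphisms are classes of matrices $g,g'$ over a ring $S$. By (2), $g^{-1}g'$ is integral at all geometric points. By Lemma 3, it comes from a matrix $c$ over $W(\widetilde S)$, and $\det c$ is a unit that maps to $1$ in $K(\widetilde S)$. Dividing one column of $c$ by $\det c$ gives an element of $G(\widetilde S)$ with image $g^{-1}g'$. So $\langle g\rangle=\langle g'\rangle$.

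(b) Let $g$ be one of the local matrices, defined over $S$. The values of $\det g$ are units of $W(\Omega)$, because the $L_x$ are special. By Lemma 3, $\det g$ comes from a unit of $W(\widetilde S)$. Dividing one column by this unit, we may assume that $g\in\mathrm{SL}_n(K(\widetilde S))$.

By (a), the local classes $\langle g\rangle$ agree on overlaps, so they glue. The value of the resulting morphism at $x$ equals $L_x$ after an extension of $\Omega$ over which $x$ lifts to the cover. Hence it equals $L_x$. ∎

## 5. Proof of Theorem B

Write $C=C_\lambda$, $D=D_\lambda$ and $\mathcal C=\mathcal C_\lambda$.

The action of $G$ on $H$ factors through the smooth algebraic group $G'\colon R\mapsto\mathrm{SL}_n(W_{2N}(R))$. The map $G(R)\to G'(R)$ is onto: lift a matrix and rescale one column. We use the standard facts about orbits of smooth algebraic groups [Mi]: $C$ is smooth and is dense and open in $D$, the closure $D$ is stable under $G'$, and the orbit map $G'\to C$ is faithfully flat. In particular, every point of $C$ is fpqc locally of the form $hV_\lambda$ with $h\in G$.

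Let $U\subset D\times W^n$ be the preimage of the universal family in $D\times W_{2N}^n$. It is a closed subscheme, and it is affine and flat over $D$. Let $U^n$ be its $n$-fold fibre power over $D$.

For $V\in D(\Omega)$, let $\Lambda_V\subset W(\Omega)^n$ be the set of $\Omega$-points of the fibre of $U$ over $V$. It is the preimage of $V(\Omega)$. Put
$$L_V=p^{-N}\Lambda_V.$$
Then $L_{hV}=hL_V$ and $L_{V_\lambda}=L_\lambda$.

Flat morphisms lift generizations, and $C$ is dense and open in $D$. This gives:

> $(\ast)$ A closed subset of a flat $D$-scheme that contains all points over $C$ is the whole space.

### Step 1. Each $L_V$ is a special lattice of type $\le\lambda$

The condition $v+aw\in\Lambda_V$ is closed on $(U\times_DU)\times W$ and holds over $C$. By $(\ast)$ it holds everywhere. Also $0\in\Lambda_V$, since the ideal of $V$ is homogeneous and proper. So $\Lambda_V$ is a submodule containing $p^{2N}W(\Omega)^n$, and $L_V$ is a lattice. Write $L_V=hL_\mu$, where $\mu$ is its type.

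Then $V_{\rm red}=hV_\mu$. This shows that $L_V$ is compatible with extension of $\Omega$, and that $\dim V=nN-\sum\mu_i$. The dimension is the order of the pole at $1$ of the Hilbert series, so $\dim V=\dim V_\lambda=nN$. Hence $\sum\mu_i=0$.

By the Cauchy–Binet formula, the least valuation of an $r\times r$ minor of a matrix with columns in $\Lambda_V$ is
$$rN+\mu_{n-r+1}+\dots+\mu_n.$$
Divisibility of a minor by $p^e$ means that its first $e$ Witt coordinates vanish. This is a closed condition on $U^n$. Over $C$ the type is $\lambda$, so $(\ast)$ gives
$$\mu_{n-r+1}+\dots+\mu_n\ \ge\ \lambda_{n-r+1}+\dots+\lambda_n\qquad(1\le r\le n).$$
Both vectors have sum zero, so $\mu\le\lambda$.

### Step 2. The morphism

Let $X\subset U^n$ be the open subscheme where the Witt coordinate of index $nN$ of the determinant is nonzero. By Step 1, its geometric points over $V$ are exactly the bases of $\Lambda_V$. So $X\to D$ is affine, flat and surjective.

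Apply Proposition 4(b) to $p^{-N}$ times the tautological matrix on $X$. We obtain $\pi\colon D\to\mathrm{Gr}$ with $\pi(V)=L_V$ at all geometric points. By Proposition 4(a), $\pi$ is equivariant and $\pi(V_\lambda)=L_\lambda$.

### Step 3. The open orbit

Points of $C$ are locally of the form $hV_\lambda$, and points of $\mathcal C$ are locally of the form $hL_\lambda$. So $\pi$ restricts to a locally surjective map $C\to\mathcal C$.

A point $V\in C(\Omega)$ is a reduced subscheme of affine space. It is therefore determined by $V(\Omega)$, and hence by $L_V$. Thus $\pi$ is injective on $C(\Omega)$. Since $C$ is separated, $\pi$ is injective on $C(R)$ for every reduced $R$.

Let $R$ be perfect and let $y\in\mathcal C(R)$. Lift $y$ to $V\in C(S)$ on a perfect cover $S$. Since $S\otimes_RS$ is reduced, the two pullbacks of $V$ agree by injectivity. So $V$ descends to a preimage of $y$ in $C(R)$. This proves B(1).

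### Step 4. The image

By Step 1 and (5), $\pi(D(k))\subset\coprod_{\mu\le\lambda}\mathcal C_\mu(k)$. The image is stable under $G(k)$, so it remains to show that it contains $L_\mu$ for each dominant $\mu\le\lambda$. Write $e_1,\dots,e_n$ for the standard basis, both of $K^n$ and of $\mathbb Z^n$.

*Claim.* If $L_\nu=\pi(V)$ with $V\in D(k)$, and $\nu_i>\nu_j$, then $L_{\nu-e_i+e_j}\in\pi(D(k))$. Here $\nu$ need not be dominant.

Consider the elementary matrix
$$u(t)=1+[t^{-1}]\,p^{\nu_i-\nu_j-1}E_{ij}\in G(k[t,t^{-1}]).$$
Since $D$ is projective, $t\mapsto u(t)V$ extends to a $k$-morphism $\gamma\colon\mathbb A^1\to D$. At a geometric point $t\ne0$, the lattice $L_{\gamma(t)}=u(t)L_\nu$ contains $p^{\nu_l}e_l$ for $l\ne j$, as well as $p^{\nu_j}e_j+[t^{-1}]p^{\nu_i-1}e_i$. It therefore contains
$$p^{\nu_i-1}e_i+[t]\,p^{\nu_j}e_j,\qquad p^{\nu_j+1}e_j,\qquad p^{\nu_l}e_l\quad(l\ne i,j).$$

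All exponents here are at least $-N$. After multiplication by $p^N$, these vectors define morphisms $\mathbb A^1\to W^n$. Since $U$ is closed, $L_{\gamma(0)}$ contains the values of the displayed vectors at $t=0$. These values span $L_{\nu-e_i+e_j}$. Both lattices are special, so they are equal by Lemma 1. Thus $\gamma(0)\in D(k)$ proves the claim.

Now let $\mu$ be dominant, with $\mu\le\nu$ and $\mu\ne\nu$. Let $i$ be the first index with $\nu_i\ne\mu_i$, and let $j$ be the first index with $\nu_j<\mu_j$. Then $i<j$ and
$$\nu_i>\mu_i\ge\mu_j>\nu_j.$$
For $i\le r<j$, the $r$-th partial sum of $\nu$ strictly exceeds that of $\mu$. Hence $\mu\le\nu-e_i+e_j$, and this move lowers $\sum_l|\nu_l-\mu_l|$ by $2$. Starting at $\nu=\lambda$ and applying the claim repeatedly, we reach $L_\mu$. This proves B(2). ∎

## 6. Non-perfect rings: proof of Theorem C

**Proof of C(1).** Let $R=k[t]$, and let $\varphi\colon R\to R$ be the faithfully flat $k$-algebra map $t\mapsto t^p$. For $r\ge0$ put
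$$z_r=p^{-r}(\underbrace{0,\dots,0}_{r},t,0,\dots)\in K(R),\qquad y_r=\bigl\langle(1+z_rE_{1n})\,p^\lambda\bigr\rangle\in\mathrm{Gr}(R).$$
Then $\varphi^r(z_r)=[t]=z_0$, so $\varphi^r(y_r)=y_0$. We have $y_0\in\mathcal C(R)$ by definition. Since $\varphi^r$ is an fpqc cover, $y_r\in\mathcal C(R)$ for every $r$.

Suppose that $f\colon C\to\mathcal C$ is bijective on $R$-points. Let $c_r\colon\mathbb A^1\to C$ be the preimage of $y_r$. By injectivity, $c_0(t)=c_r(t^{p^r})$ for all $r$. So local functions on $C$ pull back under $c_0$ into $\bigcap_rk(t^{p^r})=k$, and $c_0$ is constant.

Hence $y_0$ has the same value at $t=0$ and at $t=1$, that is, $L_\lambda=(1+E_{1n})L_\lambda$. The right side contains $p^{\lambda_n}(e_1+e_n)$. The left side does not, because $\lambda_1>\lambda_n$. This is a contradiction. ∎

The proof in [K] compares stabilizers over reduced rings. That does not suffice for surjectivity. Descending a local preimage requires a comparison over $S\otimes_RS$, which can be non-reduced even when $R$ and $S$ are reduced. This happens for the cover $\varphi$.

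**Proof of C(2).** The map $R\to R_{\rm perf}$ factors through the surjection $\widetilde R\to R_{\rm perf}$ given by $t_a^{1/p^r}\mapsto a^{1/p^r}$. Its kernel consists of nilpotents, because every element of $\widetilde R$ has a $p^r$-th power in $R$ for some $r$. So the three rings have the same geometric points.

By Proposition 4(a), $\mathrm{Gr}(R)\to\mathrm{Gr}(R_{\rm perf})$ is injective. By Theorem A and (4), a point of $\mathrm{Gr}(R_{\rm perf})$ is given Zariski locally by a matrix over $K((R_f)_{\rm perf})$, with $f\in R$. Lift its entries to $K(\widetilde{R_f})$. Proposition 4(b) produces a point of $\mathrm{Gr}(R)$ with the same geometric values, and this is a preimage by 4(a). Thus $\mathrm{Gr}(R)=\mathrm{Gr}(R_{\rm perf})$.

Together with B(1), this gives an injection
$$\mathcal C(R)\longrightarrow\mathcal C(R_{\rm perf})\cong C(R_{\rm perf}),$$
whose composite with $\pi$ is the natural map $C(R)\to C(R_{\rm perf})$.

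For surjectivity, let $V\in C(R_{\rm perf})$, and let $y\in\mathrm{Gr}(R)$ correspond to $\pi(V)$. We must show that $y\in\mathcal C(R)$. This is a local question, so we may assume that $V$ lands in an affine open subscheme of $C$.

That open subscheme is smooth and finitely presented. By finite presentation, $V$ is defined over $\widetilde R/J$ for some finitely generated ideal $J\subset\ker(\widetilde R\to R_{\rm perf})$. The ideal $J$ is nilpotent, so smoothness gives a lift $\widetilde V\in C(\widetilde R)$. By Proposition 4(a), $y_{\widetilde R}=\pi(\widetilde V)\in\mathcal C(\widetilde R)$. Since $\widetilde R$ is faithfully flat over $R$, we conclude that $y\in\mathcal C(R)$. ∎
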